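\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\setenumerate{label={\rm (\alph{*})}}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\lebe}{\mathrm{L}}
\newcommand{\hold}{\mathrm{C}}
\newcommand{\besov}{\dot{\mathrm{B}}}
\newcommand{\spt}{\operatorname{spt}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp trace inequalities via ODEs]{Sharp trace inequalities \\ via ordinary differential equations}
\author{Claude}
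\date{Autonomous unpublished manuscript}

\begin{abstract}
Diening and Gmeineder proved that a differential operator $\A$ of order $k\geq 2$ is $\CC$-elliptic precisely if, on all halfspaces, the $\lebe^{1}$-norm of $\A u$ controls the $\besov_{1,1}^{k-1}$-norm of the boundary values of $u$. We give a short proof of both implications directly from the definitions. Sufficiency follows from variation of constants at a fixed tangential frequency and the summation of a geometric series. This dispenses with Hilbert's Nullstellensatz and the Smith-type singular kernels on which earlier proofs rest. Necessity follows from one lacunary sum of plane waves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Boundary traces and $\lebe^{1}$-estimates}
In variational problems of linear growth, the energy often controls only some combination of the derivatives of the unknown, and boundary values have to be recovered from this information. Let $n\geq 2$, let $V,W$ be real vector spaces of finite dimension, and consider an operator of order $k\geq 1$ together with its symbol,
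\begin{align}\label{eq:form}
\A=\sum_{|\alpha|=k}\A_{\alpha}\partial^{\alpha},\qquad \A[\zeta]=\sum_{|\alpha|=k}\zeta^{\alpha}\A_{\alpha}\quad(\zeta\in\CC^{n}),
\end{align}
where the $\A_{\alpha}\colon V\to W$ are linear. The symbol acts between the complexifications $V_{\CC}$ and $W_{\CC}$. One calls $\A$ \emph{elliptic} if $\A[\zeta]$ is injective for all $\zeta\in\R^{n}\setminus\{0\}$, and \emph{$\CC$-elliptic} if this is so for all $\zeta\in\CC^{n}\setminus\{0\}$.

For elliptic $\A$, compactly supported $u$ and $1<p<\infty$, the theory of \textsc{Calder\'{o}n \& Zygmund} \cite{CZ} bounds $D^{k}u$ by $\A u$ in $\lebe^{p}(\R^{n})$. \textsc{Ornstein} \cite{Ornstein} showed that this generally fails for $p=1$. Estimates of lower order may nevertheless survive, as is known from the work of \textsc{Bourgain \& Brezis} \cite{BB} and \textsc{Van Schaftingen} \cite{VS}. As to boundary values, the optimal target space for $\A=D^{k}$ is $\lebe^{1}$ if $k=1$ (\textsc{Gagliardo} \cite{Gagliardo}) and the Besov space $\besov_{1,1}^{k-1}$ if $k\geq 2$ (\textsc{Uspenski\u{\i}} \cite{Uspenskii}). The first result was extended to $\CC$-elliptic operators by \textsc{Breit, Diening \& Gmeineder} \cite{BDG}. The extension of the second is due to \textsc{Diening \& Gmeineder} and is the subject of this note.

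\begin{theorem}[Sharp traces, {\cite[Thm.~1.1]{DG}}]\label{thm:main}
For an operator \eqref{eq:form} of order $k\geq 2$, each of the next two statements implies the other.
\begin{enumerate}
\item\label{item:A} The operator $\A$ is $\CC$-elliptic.
\item\label{item:B} With a constant $c>0$ depending only on $\A$, every open halfspace $\HH\subset\R^{n}$ and every $u\in\hold_{c}^{\infty}(\overline{\HH};V)$ satisfy
\begin{align}\label{eq:main}
\|u\|_{\besov_{1,1}^{k-1}(\partial\HH)}\leq c\,\|\A u\|_{\lebe^{1}(\HH)}.
\end{align}
\end{enumerate}
\end{theorem}

The paper \cite{DG} also contains two theorems on rough domains. These are separate results and are not treated here.

\subsection{The trace estimate without singular kernels}
We know of three earlier proofs of \ref{item:A}$\Rightarrow$\ref{item:B}. All of them start from ideas of \textsc{Smith} \cite{Smith}: Hilbert's Nullstellensatz, applied to the maximal minors of the symbol, factors some high derivative $D^{m}$ through $\A$, and Sobolev's integral formula then expresses $u$ by $\A u$ through a weakly singular kernel. In \cite[Secs.~3--4]{DG}, such a formula is adapted to the nullspace of $\A$, used on cones, and combined with a description of Besov spaces by oscillations. A second argument \cite[Sec.~5]{DG} reduces the claim to Uspenski\u{\i}'s theorem by means of coverings and chains of balls.

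The third proof, which is the closest to ours, is due to \textsc{Gmeineder, Rai\c{t}\u{a} \& Van Schaftingen} \cite{GRVS2}. They construct a homogeneous convolution kernel vanishing on a halfspace, reduce by scaling to its restriction to one hyperplane, and estimate the Besov norm of this restriction. Since they assume less than $\CC$-ellipticity, their construction also involves resultants and a fundamental solution. For $\CC$-elliptic operators one can use Smith's original kernel instead. This gives the shortest earlier route known to us, and it still needs the minors, the Nullstellensatz and Sobolev's formula.

Our proof uses none of these. A Fourier transform in the tangential variables turns $\A u=f$ into an overdetermined system of ordinary differential equations in the distance $t$ to the boundary. At a non-zero frequency, $\CC$-ellipticity excludes exponential solutions of the homogeneous system. Variation of constants then yields the value at $t=0$ as an integral of the right-hand side against a smooth function, \emph{and this function vanishes at $t=0$ if $k\geq 2$}. For the $j$-th dyadic block of the trace, this means
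\begin{align}\label{eq:idea}
\boxed{\;2^{j(k-1)}\|\Delta_{j}u(\cdot,0)\|_{\lebe^{1}}\leq c\int_{0}^{2^{-j}}2^{j}t\,\|\A u(\cdot,t)\|_{\lebe^{1}}\dif t,\;}
\end{align}
and \eqref{eq:main} follows by summing over $j$.

The implication \ref{item:B}$\Rightarrow$\ref{item:A} is referred in \cite{DG} to \cite[Thm.~5.2]{GRVS1}, a result on the boundary values of all derivatives of order $k-1$. We prove it directly, using only the restriction of $u$ itself. A cut-off sum of $N$ plane waves makes the left-hand side of \eqref{eq:main} at least $N$ and the right-hand side at most $c\sqrt{N}$. The same example covers real and non-real characteristic directions, and it shows that \ref{item:A} follows even if $c$ may depend on $\HH$.

The individual tools are classical. Passing to ordinary differential equations in the normal variable is the standard first step for elliptic boundary value problems, see \textsc{Agmon, Douglis \& Nirenberg} \cite{ADN}. The matrix $G$ in Section~\ref{sec:ode} is a weighted form of \textsc{Kalman}'s observability Gramian \cite{Kalman}, and the eigenvector argument for its invertibility is the test of \textsc{Hautus} \cite{Hautus}. Dyadic decompositions were applied to the case $\A=D^{k}$ by \textsc{Mironescu \& Russ} \cite{MR}. Complex plane waves underlie the counterexamples in \cite{BDG,GRVS1}, and lacunary sums are a customary way of separating function spaces. What we have not found elsewhere is their use as a proof of Theorem~\ref{thm:main}.

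\subsection{A single halfspace}
The proof of \eqref{eq:idea} involves complex frequencies in the normal direction only. With little extra work it therefore gives the following.

\begin{theorem}[Normal derivatives]\label{thm:single}
Let $k\geq 1$ and let $\HH$ be an open halfspace with inner unit normal $\nu$. Assume that
\begin{align}\label{eq:nu}
\A[\zeta]\ \text{is injective for all}\ \zeta\in(\R^{n}+\imag\R\nu)\setminus\{0\}.
\end{align}
Let $1\leq p<\infty$ and $l\in\{0,\dots,k-1\}$ with $(p,l)\neq(1,k-1)$. Then there is $c=c(\A,\nu,p)>0$ such that every $u\in\hold_{c}^{\infty}(\overline{\HH};V)$ satisfies
\begin{align*}
\|\partial_{\nu}^{l}u\|_{\besov_{p,p}^{k-l-1/p}(\partial\HH)}\leq c\,\|\A u\|_{\lebe^{p}(\HH)},\qquad
\|\partial_{\nu}^{k-1}u\|_{\lebe^{1}(\partial\HH)}\leq c\,\|\A u\|_{\lebe^{1}(\HH)}.
\end{align*}
\end{theorem}

In the language of \cite{GRVS2}, condition \eqref{eq:nu} says that $\A$ is elliptic and boundary elliptic in direction $\nu$. The estimates are known. For $p=1$ they are those of \cite[Thms.~1.2, 1.3]{GRVS2}. For $p>1$ they follow from \textsc{Aronszajn}'s coercive inequality \cite{Aronszajn} and the usual trace theorem, see also \cite[Thm.~4.4]{DG}. We include them to show that the shorter argument reaches this generality, too.

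\subsection{Organisation of the paper}
Section~\ref{sec:ode} contains the lemma on ordinary differential equations. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:single} deals with Theorem~\ref{thm:single} and is not needed for the main result.

\bigskip
\begin{center}\textsc{General Notation}\end{center}
\medskip

We fix inner products on $V$ and $W$, extend them to Hermitian ones, and write ${}^{*}$ for adjoints and $\mathscr{L}$ for spaces of linear maps. Points of $\R_{+}^{n}=\R^{n-1}\times(0,\infty)$ are written $(y,t)$. The Fourier transform $\widehat{g}(\xi)=\int e^{-\imag y\cdot\xi}g(y)\dif y$, its inverse $g^{\vee}$, convolutions and the norms $\|\cdot\|_{p}:=\|\cdot\|_{\lebe^{p}(\R^{n-1})}$ always refer to the variable $y$. The value of $c$ may differ between occurrences.

\section{A representation formula in one variable}\label{sec:ode}

For Theorem~\ref{thm:main} we only need the case $l=0$, $k\geq 2$ of the next lemma, in which the Kronecker symbol $\delta_{l,k-1}$ vanishes.

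\begin{lemma}[Representation of initial values]\label{lem:ode}
Let $k\geq 1$ and $P(\tau)=\sum_{l=0}^{k}\tau^{l}P_{l}$ with $P_{l}\in\mathscr{L}(V_{\CC};W_{\CC})$. Assume that $P_{k}$ and all $P(\tau)$, $\tau\in\CC$, are injective, and put $L:=(P_{k}^{*}P_{k})^{-1}P_{k}^{*}$. Then there are smooth maps $m_{0},\dots,m_{k-1}\colon\R\to\mathscr{L}(W_{\CC};V_{\CC})$ such that, for all $w\in\hold^{\infty}([0,1];V_{\CC})$ and $f:=P(\partial_{t})w$,
\begin{align}\label{eq:rep}
w^{(l)}(0)=\int_{0}^{1}\big(t\,m_{l}(t)-\delta_{l,k-1}L\big)f(t)\dif t,\qquad 0\leq l\leq k-1.
\end{align}
For a smooth family of such polynomials $P$, the $m_{l}$ are jointly smooth in the parameter and in $t$.
\end{lemma}

\begin{proof}
We first pass to a system of first order. For $a=(a_{0},\dots,a_{k-1})\in V_{\CC}^{k}$ and $z\in W_{\CC}$ put
\begin{align*}
Ra:=\sum_{l<k}P_{l}a_{l},\qquad Ba:=(a_{1},\dots,a_{k-1},-LRa),\qquad Jz:=(0,\dots,0,Lz),
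\end{align*}
and let $\Pi:=\mathrm{Id}-P_{k}L$. Note that $LP_{k}=\mathrm{Id}$ and $\Pi P_{k}=0$. With $U:=(w,w',\dots,w^{(k-1)})$ we have $f=P_{k}w^{(k)}+RU$. Applying $L$ and $\Pi$ to this equation gives
\begin{align*}
U'=BU+Jf\qquad\text{and}\qquad \Pi RU=\Pi f.
\end{align*}
We solve the first equation by variation of constants and insert the result into the second. In terms of $K(s):=\Pi Re^{sB}$, this yields
\begin{align}\label{eq:duhamel}
K(s)U(0)=\Pi f(s)-\int_{0}^{s}K(s-t)Jf(t)\dif t,\qquad 0\leq s\leq 1.
\end{align}

Next we claim that
\begin{align*}
G:=\int_{0}^{1}s\,K(s)^{*}K(s)\dif s
\end{align*}
is invertible. Its kernel consists of those $a$ with $K(s)a=0$ for all $s\in[0,1]$, and it is invariant under $B$ because $K'=KB$. If the kernel were non-trivial, it would thus contain an eigenvector $a$ of $B$, say $Ba=\tau a$. This means that $a=(v,\tau v,\dots,\tau^{k-1}v)$ with $v\neq 0$ and $\tau^{k}v=-LRa$. Hence
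\begin{align*}
P(\tau)v=\tau^{k}P_{k}v+Ra=\Pi Ra=K(0)a=0,
\end{align*}
which contradicts the injectivity of $P(\tau)$.

Now multiply \eqref{eq:duhamel} by $sG^{-1}K(s)^{*}$ and integrate over $s\in(0,1)$. By Fubini's theorem, $U(0)=\int_{0}^{1}M(t)f(t)\dif t$, where
\begin{align*}
M(t):=G^{-1}\Big(t\,K(t)^{*}\Pi-\int_{t}^{1}s\,K(s)^{*}K(s-t)J\dif s\Big).
\end{align*}
This expression is smooth in $t$ and in the coefficients of $P$, and $M(0)=-G^{-1}GJ=-J$. Therefore $M(t)=t\,m(t)-J$ with the smooth map $m(t):=\int_{0}^{1}M'(\sigma t)\dif\sigma$. The components $m_{0},\dots,m_{k-1}$ of $m$ satisfy \eqref{eq:rep}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: The trace estimate via dyadic blocks}\label{sec:proof}

\subsection{Besov norms and coordinates}\label{sec:setup}
We define Besov norms as in \cite[Sec.~4.1]{DG}. Fix a smooth radial function $\varphi\colon\R^{n-1}\to[0,1]$ which equals $1$ on $\{|\xi|\leq 1\}$ and has its support in $\{|\xi|<2\}$. For $j\in\Z$ and a Schwartz map $g$, let $\varphi_{j}(\xi):=\varphi(2^{-j}\xi)-\varphi(2^{1-j}\xi)$ and
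\begin{align*}
\Delta_{j}g:=(\varphi_{j}\widehat{g})^{\vee},\qquad \|g\|_{\besov_{p,p}^{s}}^{p}:=\sum_{j\in\Z}2^{jsp}\|\Delta_{j}g\|_{p}^{p}.
\end{align*}
Then $\varphi_{0}$ is supported in $\{\frac{1}{2}\leq|\xi|\leq 2\}$, and $\varphi_{j}(\xi)=1$ whenever $|\xi|=2^{j}$.

Every open halfspace has the form $x_{0}+S\R_{+}^{n}$ with $S$ in the orthogonal group $\mathrm{O}(n)$. The substitution $x=x_{0}+S(y,t)$ turns \eqref{eq:main} into the same inequality on $\R_{+}^{n}$ for the operator $\A_{S}$ with symbol $\A_{S}[\zeta]:=\A[S\zeta]$.

\subsection{Sufficiency of $\CC$-ellipticity}

\begin{proposition}[Estimate for one block]\label{prop:block}
Let $\A$ be $\CC$-elliptic of order $k\geq 2$. There is $c=c(\A)>0$ such that, for all $S\in\mathrm{O}(n)$, $j\in\Z$, $u\in\hold_{c}^{\infty}(\overline{\R_{+}^{n}};V)$ and $f:=\A_{S}u$,
\begin{align}\label{eq:block}
2^{j(k-1)}\|\Delta_{j}u(\cdot,0)\|_{1}\leq c\int_{0}^{2^{-j}}2^{j}t\,\|f(\cdot,t)\|_{1}\dif t.
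\end{align}
\end{proposition}

\begin{proof}
We have $\widehat{f}(\xi,\cdot)=P_{S,\xi}(\partial_{t})\widehat{u}(\xi,\cdot)$ with $P_{S,\xi}(\tau):=\A[S(\imag\xi,\tau)]$. The coefficient of $\tau^{k}$ in this polynomial is $\A[Se_{n}]$. By $\CC$-ellipticity, Lemma~\ref{lem:ode} applies whenever $\xi\neq 0$, and so
\begin{align*}
\varphi_{0}(\xi)\widehat{u}(\xi,0)=\int_{0}^{1}t\,\varphi_{0}(\xi)m_{0}(S,\xi,t)\widehat{f}(\xi,t)\dif t
\end{align*}
with $m_{0}$ smooth on $\mathrm{O}(n)\times(\R^{n-1}\setminus\{0\})\times\R$. The maps $\varphi_{0}m_{0}(S,\cdot,t)$ are supported in $\{\frac{1}{2}\leq|\xi|\leq 2\}$. By compactness, each of their derivatives is bounded uniformly in $(S,t)\in\mathrm{O}(n)\times[0,1]$. Integration by parts thus shows that their inverse Fourier transforms $\kappa_{S,t}$ obey $|\kappa_{S,t}(y)|\leq c(\A)(1+|y|)^{-n}$, whence $\|\kappa_{S,t}\|_{1}\leq c(\A)$. Consequently,
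\begin{align*}
\|\Delta_{0}u(\cdot,0)\|_{1}=\Big\|\int_{0}^{1}t\,\kappa_{S,t}*f(\cdot,t)\dif t\Big\|_{1}\leq c\int_{0}^{1}t\,\|f(\cdot,t)\|_{1}\dif t.
\end{align*}
For $u(2^{-j}\cdot)$ in place of $u$, this reads
\begin{align*}
2^{j(n-1)}\|\Delta_{j}u(\cdot,0)\|_{1}\leq c\,2^{j(n-1-k)}\int_{0}^{1}t\,\|f(\cdot,2^{-j}t)\|_{1}\dif t,
\end{align*}
which is \eqref{eq:block} after a change of variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, \ref{item:A}$\Rightarrow$\ref{item:B}]
Summing \eqref{eq:block} over $j\in\Z$, we obtain
\begin{align*}
\|u(\cdot,0)\|_{\besov_{1,1}^{k-1}}\leq c\int_{0}^{\infty}\Big(\sum_{j\colon 2^{j}t<1}2^{j}t\Big)\|f(\cdot,t)\|_{1}\dif t\leq 2c\,\|\A_{S}u\|_{\lebe^{1}(\R_{+}^{n})}.
\end{align*}
As $c$ does not depend on $S$, this proves \ref{item:B}.
\end{proof}

\subsection{Necessity of $\CC$-ellipticity}\label{sec:necessity}

\begin{proof}[Proof of Theorem~\ref{thm:main}, \ref{item:B}$\Rightarrow$\ref{item:A}]
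Suppose that $\A[\zeta]v=0$ for some $\zeta\in\CC^{n}\setminus\{0\}$ and $v\in V_{\CC}$ with $|v|=1$. By homogeneity we may multiply $\zeta$ by any non-zero complex number. We first arrange that $\zeta_{1}^{2}+\dots+\zeta_{n}^{2}\in[0,\infty)$, which means that $\operatorname{Re}\zeta\perp\operatorname{Im}\zeta$ and $|\operatorname{Re}\zeta|\geq|\operatorname{Im}\zeta|$, and then that $|\operatorname{Re}\zeta|=1$. Since $n\geq 2$, we can write $\zeta=S(e_{1}+\imag\lambda e_{n})$ with $S\in\mathrm{O}(n)$ and $\lambda\geq 0$.

Let $\psi\in\hold_{c}^{\infty}(\R^{n-1})$ be a mollification of $(2\pi)^{1-n}\mathbf{1}_{(0,2\pi)^{n-1}}$. Then $\widehat{\psi}(0)=1$ and $\widehat{\psi}=0$ on $\Z^{n-1}\setminus\{0\}$. Choose $\chi\in\hold_{c}^{\infty}(\R^{n})$ with $\chi(\cdot,0)=\psi$, and define
\begin{align*}
u_{N}:=\chi\sum_{j=1}^{N}2^{-j(k-1)}E_{j}v,\qquad E_{j}(y,t):=\exp\big(2^{j}(\imag y_{1}-\lambda t)\big).
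\end{align*}

For $1\leq j\leq N$, the Fourier transform of $\Delta_{j}u_{N}(\cdot,0)$ takes the value $2^{-j(k-1)}v$ at the point $(2^{j},0,\dots,0)$. Since $|\widehat{g}|\leq\|g\|_{1}$ for every integrable $g$, we get
\begin{align}\label{eq:lower}
\|u_{N}(\cdot,0)\|_{\besov_{1,1}^{k-1}}\geq N.
\end{align}

By the Leibniz rule, $\A_{S}(\chi E_{j}v)=E_{j}\sum_{l=0}^{k}2^{jl}b_{l}$ with smooth maps $b_{l}$ that are supported in $\spt(\chi)$ and independent of $j$. Here $b_{k}=\imag^{k}\chi\,\A[\zeta]v=0$. Pick an integer $r$ so large that $Q:=(-\pi r,\pi r)^{n-1}\times(0,r)$ contains $\spt(\chi)\cap\R_{+}^{n}$. On $Q$ we have $|E_{j}|\leq 1$, and integration in $y_{1}$ shows that the $E_{j}$ are orthogonal in $\lebe^{2}(Q)$. By the Cauchy--Schwarz inequality,
\begin{align}\label{eq:upper}
\|\A_{S}u_{N}\|_{\lebe^{1}(\R_{+}^{n})}\leq\sum_{l=0}^{k-1}\|b_{l}\|_{\lebe^{2}(Q)}\Big\|\sum_{j=1}^{N}2^{-j(k-1-l)}E_{j}\Big\|_{\lebe^{2}(Q)}\leq c\sqrt{N}
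\end{align}
with $c$ independent of $N$. If \eqref{eq:main} held on $\HH=S\R_{+}^{n}$, we could apply it to the real and imaginary parts of $u_{N}$. Then \eqref{eq:lower} and \eqref{eq:upper} would give $N\leq c\sqrt{N}$ for all $N$, which is false. This finishes the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}[The role of the Nullstellensatz]
The Nullstellensatz provides identities that are polynomial in all frequency variables. A Besov norm looks at one annulus of tangential frequencies at a time, and there smooth dependence on $\xi$ is enough. Only the single complex variable $\tau$ remains, and so the existence of eigenvectors is all the algebra that is needed.
\end{remark}

\section{Proof of Theorem~\ref{thm:single}: Normal derivatives and $1\leq p<\infty$}\label{sec:single}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
By Section~\ref{sec:setup} we may assume that $\HH=\R_{+}^{n}$. Put $f:=\A u$ and $g_{l}:=\partial_{t}^{l}u(\cdot,0)$. Since $\A[(\imag\xi,\tau)]=\imag^{k}\A[(\xi,-\imag\tau)]$, condition \eqref{eq:nu} makes Lemma~\ref{lem:ode} available for every $\xi\neq 0$. The map $L$ is determined by $\A[e_{n}]$ and so is independent of $\xi$. We repeat the proof of Proposition~\ref{prop:block} with $m_{l}$ in place of $m_{0}$ and with Young's inequality in $\lebe^{p}$. For all $0\leq l\leq k-1$, $1\leq p<\infty$ and $j\in\Z$, the outcome is
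\begin{align}\label{eq:blockp}
\Big\|2^{j(k-1-l)}\Delta_{j}g_{l}+\delta_{l,k-1}\int_{0}^{2^{-j}}\!\!\Delta_{j}Lf(\cdot,t)\dif t\Big\|_{p}\leq c\int_{0}^{2^{-j}}\!\!2^{j}t\,\|f(\cdot,t)\|_{p}\dif t.
\end{align}
Moreover, any finite sum of consecutive $\varphi_{j}$ is the difference of two dilates of $\varphi$, so that
\begin{align}\label{eq:telescope}
\Big\|\sum_{j_{1}\leq j\leq j_{2}}\Delta_{j}g\Big\|_{p}\leq 2\|\varphi^{\vee}\|_{1}\|g\|_{p}\qquad\text{for all}\ j_{1},j_{2}\in\Z.
\end{align}

If $p=1$ and $l\leq k-2$, the claim follows by summing \eqref{eq:blockp} as before. If $p=1$ and $l=k-1$, we sum over $|j|\leq N$ and use \eqref{eq:telescope} to find
\begin{align*}
\Big\|\sum_{|j|\leq N}\Delta_{j}g_{k-1}\Big\|_{1}&\leq c\,\|f\|_{\lebe^{1}(\R_{+}^{n})}+\int_{0}^{\infty}\Big\|\sum_{|j|\leq N,\;2^{j}t<1}\Delta_{j}Lf(\cdot,t)\Big\|_{1}\dif t\\
&\leq c\,\|f\|_{\lebe^{1}(\R_{+}^{n})}.
\end{align*}
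As $N\to\infty$, the sum on the left tends to $g_{k-1}$ pointwise, by dominated convergence in the Fourier inversion formula. Fatou's lemma yields the $\lebe^{1}$-estimate.

Finally let $p>1$. By \eqref{eq:blockp}, \eqref{eq:telescope} and H\"{o}lder's inequality for the measure $t^{-1/2}\dif t$,
\begin{align*}
2^{j((k-l)p-1)}\|\Delta_{j}g_{l}\|_{p}^{p}&\leq c\,2^{j(p-1)}\Big(\int_{0}^{2^{-j}}\|f(\cdot,t)\|_{p}\dif t\Big)^{p}\\
&\leq c\int_{0}^{2^{-j}}(2^{j}t)^{\frac{p-1}{2}}\|f(\cdot,t)\|_{p}^{p}\dif t.
\end{align*}
Summation over $j$ again produces a geometric series that is bounded independently of $t$, and the theorem follows.
\end{proof}

\begin{remark}[Real frequencies]
For $k\geq 2$, real vectors $\zeta$ cannot be omitted from \eqref{eq:nu}. The symbol of the scalar operator $\partial_{n}^{k}$ does not vanish if $\operatorname{Im}\zeta_{n}\neq 0$. Nevertheless, Section~\ref{sec:necessity} with $\zeta=e_{1}$ and $S=\mathrm{Id}$ shows that \eqref{eq:main} fails for this operator on $\R_{+}^{n}$.
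\end{remark}

\end{document}
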